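\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sm}{\mathsf m}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\title{The exact detection threshold for shuffled linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We observe $n$ Gaussian covariates in $\R^d$ and $n$ responses. We must decide whether the two samples are independent, or are related by a linear model with an unknown unit coefficient vector, an unknown permutation and noise level $\sigma$. Gong, Wu and Xu found the order of the critical noise level for $d\log d\ll\log n$ and left higher dimensions open. We determine it up to a factor $1+o(1)$ whenever $d\to\infty$ and $\limsup d/n<1$. The answer is explicit except in the window $d\log d\asymp n$, where it is given by a mutual information. Estimation of the coefficient vector has an all-or-nothing transition at the same point. The main step is an asymptotic formula for the mutual information between two unordered, strongly correlated Gaussian samples.
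\end{abstract}

\section{Introduction}

Let $X\in\R^{n\times d}$ have independent $N(0,I_d)$ rows $X_i$. Under $P_0$, the vector $Y\sim N(0,(1+\sigma^2)I)$ is independent of $X$. Under $P_1$,
\[
Y_i=\langle X_{\pi_*(i)},\beta_*\rangle+\sigma Z_i,\qquad 1\le i\le n,
\]
where $\beta_*$ is uniform on the unit sphere, $\pi_*$ is a uniform permutation, the $Z_i$ are standard normal, and all of these are independent of each other and of $X$. Write
\[
\TV=\TV(P_0,P_1),\qquad \MMSE=\E_1|\beta_*-\E_1[\beta_*\mid X,Y]|^2 .
\]
Some test has vanishing errors if and only if $\TV\to1$. No test beats random guessing asymptotically if $\TV\to0$.

\subsection{Previous results}

The best bounds we know of are those of Gong, Wu and Xu \cite[Theorems 2--6]{GWX}. For $d\to\infty$ they prove the following.
\begin{itemize}
\item If $d=o(\log n/\log\log n)$ and $\sigma^2\le c/(d\log d)$ for a small constant $c$, then $\TV\to1$ and $\MMSE\to0$.
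\item If $d=o(n/\log n)$ and $\sigma^2=o((d\log d)^{-2})$, then $\TV\to1$.
\item If $\sigma^2\ge(1+\eps)\pi^2/(3d\log d)$, then $\MMSE\to1$. If also $d\le n/\log^3n$, then $\TV\to0$.
\end{itemize}
They pose the threshold in higher dimensions as an open problem.

When $\beta_*$ is known, this is the broken sample problem, whose detection threshold was found in \cite{BH,JWX}. Recovery of $\pi_*$ is a different problem, studied in \cite{PWC,LWX}. Earlier lower bounds for estimating $\beta_*$ are in \cite{HSS}. Li \cite{Li} gives low-degree evidence that detection is computationally hard in high dimensions.

\subsection{New results}

Call a sequence $\sigma_*$ a \emph{sharp threshold} if, for every fixed $\eps\in(0,1)$,
\begin{align*}
\sigma\le(1-\eps)\sigma_*&\quad\Longrightarrow\quad \TV\to1\ \text{ and }\ \MMSE\to0,\\
\sigma\ge(1+\eps)\sigma_*&\quad\Longrightarrow\quad \TV\to0\ \text{ and }\ \MMSE\to1.
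\end{align*}
Let $I_n(\sigma)$ be the mutual information between the unordered sets $\{U_i\}_{i\le n}$ and $\{U_i+\sigma Z_i\}_{i\le n}$, where the $U_i,Z_i$ are independent standard normals. Logarithms are natural. For $\sigma>1/n$ put
\[
J_n(\sigma)=\frac1{2\sigma^2}\sum_{k\ge1}\frac1{k^2}\operatorname{erf}\Big(\sigma\sqrt{\tfrac k2\log(n\sigma)}\Big),
\qquad
\Lambda=\log\max\Big\{\sqrt d,\ \frac d{\sqrt{\log n}}\Big\}.
\]
Note that $\frac12\log d\le\Lambda\le\log d$.

\begin{theorem}\label{thm:main}
Let $n,d\to\infty$. In each of the following cases $\sigma_*$ is a sharp threshold.
\begin{enumerate}
\item[(i)] $d\log d=o(n)$, and $\sigma_*$ is the unique solution in $[e/n,\infty)$ of $J_n(\sigma_*)=d\Lambda$. This solution satisfies
\begin{equation}\label{eq:explicit}
\sigma_*^2\sim
\begin{cases}
\dfrac{\pi^2}{6\,d\log d}&\text{if } d\log d\ll\log n,\\[3mm]
\dfrac{\zeta(3/2)^2}{2\pi}\cdot\dfrac{\log\big(n/(d\log d)\big)}{(d\Lambda)^2}&\text{if }\log n\ll d\log d\ll n.
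\end{cases}
\end{equation}
\item[(ii)] $d\log d\asymp n$, and $\sigma_*$ is the unique solution of $I_n(\sigma_*)=d\Lambda$. Here $\sigma_*\asymp1/n$.
\item[(iii)] $d\log d\gg n$, the ratio $\alpha=d/n$ is bounded away from $1$, and
\[
\sigma_*=\Big(\frac{e^{1+(\alpha-h(\alpha))/2}}{n}\Big)^{1/(1-\alpha)},\qquad h(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha).
\]
\end{enumerate}
\end{theorem}

Part (i) solves the open problem of \cite{GWX}, including the constant. Neither earlier bound has the right order in high dimensions. For example, if $d=n^\gamma$ with $0<\gamma<1$, the earlier bounds on $\sigma_*^2$ have orders $(d\log n)^{-2}$ and $(d\log n)^{-1}$, whereas
\[
\sigma_*^2\sim\frac{\zeta(3/2)^2(1-\gamma)}{2\pi\gamma^2}\cdot\frac1{d^2\log n}.
\]
In low dimensions the critical variance is half the value at which the impossibility result of \cite{GWX} begins. Parts (ii) and (iii) cover dimensions beyond the detection results of \cite{GWX}. Our results are statistical: we give no efficient test in high dimensions. We do not treat $d\ge(1-o(1))n$.

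The main ingredient concerns the one-dimensional broken sample. Let $\sL$ be the density of the joint law of the two sets defining $I_n(\sigma)$ with respect to the product of their laws.

\begin{theorem}\label{thm:info}
If $\sigma\to0$ and $n\sigma\to\infty$, then $(\log\sL)/J_n(\sigma)\to1$ in $L^1$ under the joint law. In particular $I_n(\sigma)\sim J_n(\sigma)$.
\end{theorem}

The density $\sL$ is a normalized permanent. Related asymptotics are known for fixed kernels \cite{HLP} and for doubly stochastic matrices under a moderate-deviation condition \cite{McC}. Woo \cite{Woo} studies the homogeneous Poisson analogue at fixed and at low intensity. In Theorem~\ref{thm:info} the kernel degenerates and the local intensity diverges, at arbitrary rates.

We also sharpen the sparse result \cite[Theorem 7]{GWX}. That result finds the threshold up to constants for sparsity $k$ with $k\log d\le c\log n$.

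\begin{corollary}\label{cor:sparse}
Let $\beta_*$ instead be uniform on the unit vectors in $\{0,k^{-1/2}\}^d$, where $1\le k=o(d)$ and $\log\binom dk=o(n)$. Let $\sigma_*\ge e/n$ solve $J_n(\sigma_*)=\log\binom dk$. Then $\TV\to1$ if $\sigma\le(1-\eps)\sigma_*$, and $\TV\to0$ if $\sigma\ge(1+\eps)\sigma_*$.
\end{corollary}

\paragraph{Method.}
A Gaussian sample has many points per interval of length $\sigma$ only where $|x|$ is below roughly $\sqrt{2\log(n\sigma)}$. This cutoff causes the change of regime in \eqref{eq:explicit}. We cut this region into blocks whose length is a large multiple of $\sigma$. Each block is asymptotically a Gaussian experiment, and adding the block log-likelihood ratios gives an optimal test (Section~\ref{sec:test}).

For the converse we cannot reveal the block of each pair, because the block counts would then carry too much information. We use a chain rule in which each block is masked by its inner neighbour (Section~\ref{sec:upper}).

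Several ideas come from earlier work. The cycle formula \eqref{eq:cycle} was applied to broken samples in \cite{BH,JWX}, and with two replicas of $\beta_*$ in \cite{GWX}. Gaussian tests on linear statistics appear in \cite{JWX}, and scanning a net of directions appears in \cite{GWX}. Truncating a second moment is standard; see \cite{RXZ} for its use in all-or-nothing transitions. The matching of second moments in Lemma~\ref{lem:gauss} is in the spirit of small subgraph conditioning \cite{Jan}.

\section{Likelihood ratios and overlaps}

Constants $c,C>0$ may change from line to line, and ``whp'' means with probability tending to $1$. Let $\varphi$ be the standard normal density, and put
\[
\rho=(1+\sigma^2)^{-1/2},\qquad s=\sqrt{1-\rho^2}=\rho\sigma,\qquad V=\rho Y.
\]
Adding noise to $Y$ increases $\sigma$ under both hypotheses. So $\TV$ is nonincreasing and $\MMSE$ is nondecreasing in $\sigma$, and it suffices to consider $\sigma=(1\pm\eps)\sigma_*$.

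The density of a standard normal pair with correlation $r$, relative to an independent pair, is Mehler's kernel
\begin{equation}\label{eq:mehler}
\ell_r(x,y)=\frac1{\sqrt{1-r^2}}\exp\Big(-\frac{r(x-y)^2}{2(1-r^2)}+\frac{r(x^2+y^2)}{2(1+r)}\Big)=\sum_{k\ge0}r^k\psi_k(x)\psi_k(y),
\end{equation}
where the $\psi_k$ are the orthonormal Hermite polynomials. For $u,v\in\R^n$ let
\[
\sL_r(u,v)=\frac1{n!}\sum_\pi\prod_i\ell_r(u_{\pi(i)},v_i).
\]
Let $Q_\sigma$ be the law of $n$ independent standard normal pairs $(U_i,V_i)$ with correlation $\rho$, and let $Q_\perp$ be the law with correlation $0$. Call an event \emph{symmetric} if it is invariant under permuting either sample. On symmetric events $dQ_\sigma/dQ_\perp=\sL_\rho$. Thus $\sL=\sL_\rho(U,V)$ and $I_n(\sigma)=\E_{Q_\sigma}\log\sL$.

With $d\beta$ the uniform probability measure on the sphere, put
\[
W_{\beta,\pi}=\prod_i\ell_\rho(\langle X_{\pi(i)},\beta\rangle,V_i),\qquad
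L_\beta=\frac1{n!}\sum_\pi W_{\beta,\pi},\qquad L=\int L_\beta\,d\beta=\frac{dP_1}{dP_0}.
\]
The law of $L_{\beta_*}$ under $P_1$ is the law of $\sL$ under $Q_\sigma$. Since $1-\TV=\E_1\min(1,1/L)$, we have $\TV\to1$ if and only if $L\to\infty$ in $P_1$-probability.

Let $G$ be a continuous positive semidefinite kernel of finite trace on $L^2(\mu)$, with eigenvalues $1\ge\lambda_0\ge\lambda_1\ge\cdots$. The cycle index formula for the symmetric group $S_m$ gives
\begin{equation}\label{eq:cycle}
\frac1{m!}\sum_{\tau\in S_m}\int\prod_{i}G(x_i,x_{\tau(i)})\,d\mu^{\otimes m}
=[z^m]\prod_{k\ge0}\frac1{1-z\lambda_k}\le\prod_{k\ge1}\frac1{1-\lambda_k},
\end{equation}
since a cycle of length $i$ contributes $\tr G^i$.

For unit vectors $\beta,\beta'$ write $q=\langle\beta,\beta'\rangle$ and $t=\sqrt{1-q^2}$. If the vectors are independent and uniform, $t$ has density $c_dt^{d-2}(1-t^2)^{-1/2}$ on $[0,1]$, and necessarily $c_d\le d-1$. Hence
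\begin{equation}\label{eq:dens}
\text{the density of $t$ is at most $2d\,t^{d-2}$ on $[0,1/2]$.}
\end{equation}
By the Hermite expansion,
\begin{equation}\label{eq:replica}
\E_0[W_{\beta,\pi}W_{\beta',\pi'}\mid V]=\prod_i\ell_{\rho^2q}(V_i,V_{\tau(i)}),\qquad\tau=\pi'^{-1}\pi .
\end{equation}
Moreover $\sL_r(v,v)$ is a power series in $r$ with nonnegative coefficients: they are sums of squares of symmetrized Hermite products. Therefore
\begin{equation}\label{eq:replica2}
\E_0[L_\beta L_{\beta'}\mid V]=\sL_{\rho^2q}(V,V)\le\sL_{|q|}(V,V).
\end{equation}
For $0<r<1$, formula \eqref{eq:cycle} gives
\begin{equation}\label{eq:euler}
\E\,\sL_r(V,V)\le\prod_{k\ge1}\frac1{1-r^k}=\exp\Big(\sum_{i\ge1}\frac{1}{i(r^{-i}-1)}\Big)\le\exp\Big(\frac{\pi^2}{6(1-r)}\Big).
\end{equation}
The event $\mathcal E=\{\max_i|V_i|\le\sqrt{2\log n}\}$ holds whp under both hypotheses. Define
\[
g(r)=\E[\sL_r(V,V)\one_{\mathcal E}],\qquad t_0=\min\Big\{\frac5{\sqrt{d\log d}},\ \frac{8\sqrt{\log n}}d\Big\}.
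\]
Then $\log(1/t_0)\sim\Lambda$ and $t_0\sqrt d\to0$.

\begin{lemma}\label{lem:far}
For independent uniform $\beta,\beta'$ and $d\to\infty$,
\[
\E[g(|q|);\,t\ge t_0]\le1+o(1),\qquad \E[|q|\,g(|q|);\,t\ge t_0]\to0 .
\]
\end{lemma}
\begin{proof}
Let $r=|q|$. By \eqref{eq:euler}, $g(r)\le1+Cr$ on $\{t>1/2\}$, and $r\to0$ in probability. It remains to show that the range $t_0\le t\le1/2$ contributes $o(1)$.

In this range $1-r\ge t^2/2$, so \eqref{eq:euler} gives $\log g(r)\le4/t^2$. For a second bound, apply \eqref{eq:cycle} to Mehler's kernel restricted to $|x|\le\sqrt{2\log n}$. Its eigenvalues satisfy $\lambda_k\le r^k$ by the min--max principle. Its trace is at most $2\sqrt{\log n}/(\sqrt\pi\,t)$, because $\ell_r(x,x)\varphi(x)\le1/(\sqrt{2\pi}\,t)$. By convexity of $\lambda\mapsto-\log(1-\lambda)$ on $[0,r]$,
\[
\log g(r)\le\frac1r\log\frac1{1-r}\sum_{k\ge1}\lambda_k\le\frac2{\sqrt3}\cdot3\log\frac1t\cdot\frac{2\sqrt{\log n}}{\sqrt\pi\,t}\le\frac{4\sqrt{\log n}}t\log\frac1t .
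\]
The function $t^2\log(1/t)$ increases on $(0,1/2]$. So for large $d$ the first bound is at most $\frac d2\log\frac1t$ when $t\ge5/\sqrt{d\log d}$. The second bound is at most $\frac d2\log\frac1t$ when $t\ge8\sqrt{\log n}/d$. Thus $g(r)\le t^{-d/2}$ throughout the range. By \eqref{eq:dens}, the range contributes at most $2d\int_0^{1/2}t^{d/2-2}dt\to0$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $n,d\to\infty$.
\begin{enumerate}
\item[(a)] Suppose that $0\le\tilde L_\beta\le L_\beta$, that $\E_0\int\tilde L_\beta\,d\beta\to1$, and that $\iint_{t<t_0}\E_0[\tilde L_\beta\tilde L_{\beta'}]\,d\beta\,d\beta'\to0$. Then $\TV\to0$ and $\MMSE\to1$.
\item[(b)] The same conclusion holds if $\log\sL\le(1-\eta)d\Lambda$ whp under $Q_\sigma$, for a fixed $\eta>0$.
\item[(c)] If $\sigma\to0$ and $\TV\to1$, then $\MMSE\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Multiplying $\tilde L_\beta$ by $\one_{\mathcal E}$ preserves the hypotheses, so assume it vanishes off $\mathcal E$. Let $\tilde L=\int\tilde L_\beta\,d\beta$. By \eqref{eq:replica2} and Lemma~\ref{lem:far}, $\E_0\tilde L^2\le1+o(1)$, so $\tilde L\to1$ in $L^2(P_0)$. Also $\E_0|L-\tilde L|\to0$. Hence $\TV\to0$. The posterior mean is $\hat\beta=L^{-1}\int\beta L_\beta\,d\beta$, and
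\[
1-\MMSE=\E_1|\hat\beta|^2\le\E_0\Big|\int\beta L_\beta\,d\beta\Big|\le o(1)+\Big(\iint q\,\E_0[\tilde L_\beta\tilde L_{\beta'}]\,d\beta\,d\beta'\Big)^{1/2}.
\]
The right side tends to $0$ by the hypothesis and Lemma~\ref{lem:far}.

(b) Apply (a) with $\tilde L_\beta=L_\beta\one\{L_\beta\le e^{(1-\eta)d\Lambda}\}$. By \eqref{eq:dens}, the integral over $t<t_0$ is at most $4t_0^{d-1}e^{(1-\eta)d\Lambda}\to0$.

(c) Let $\beta'$ be a sample from the posterior. The law of $(X,Y,\beta_*,\beta')$ has density $L_{\beta_*}L_{\beta'}/L$ with respect to $P_0\otimes d\beta\otimes d\beta'$. So for this pair of vectors and each fixed $K$, Lemma~\ref{lem:far} gives
\[
\PP(t\ge t_0)\le P_1(\mathcal E^c)+P_1(L\le K)+(1+o(1))/K .
\]
Hence $\min_\pm|\beta_*\pm\beta'|\le2t_0$ whp.

To fix the sign, let $\bar X=n^{-1/2}\sum X_i$ and $\bar Y=n^{-1/2}\sum Y_i\sim N(0,1+\sigma^2)$. Both $\bar Y-\langle\bar X,\beta_*\rangle$ and $\bar Y-\langle\bar X,\beta'\rangle$ have law $N(0,\sigma^2)$. So $\langle\bar X,\beta_*+\beta'\rangle=2\bar Y+o_P(1)$. Since $t_0|\bar X|=o_P(1)$, the event $|\beta_*+\beta'|\le2t_0$ has vanishing probability. Thus $\MMSE=\frac12\E|\beta_*-\beta'|^2\to0$.
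\end{proof}

\section{An optimal test for the broken sample}\label{sec:test}

In this section and the next, $\sigma\to0$ and $n\sigma\to\infty$. Write $J=J_n(\sigma)$ and $R=\sqrt{2\log(n\sigma)}\to\infty$. Termwise integration gives
\begin{equation}\label{eq:J}
J=\frac2\sigma\int_0^Rj(\sigma x)\,dx,\qquad j(\theta)=\frac12\sum_{k\ge1}\frac{e^{-k\theta^2/4}}{k\sqrt{4\pi k}} .
\end{equation}
The function $j$ is continuous and decreasing on $[0,\infty)$, with $j(0)=\zeta(3/2)/(4\sqrt\pi)$ and $j(\theta)\le j(0)e^{-\theta^2/4}$. Hence
\begin{equation}\label{eq:order}
J\asymp\sigma^{-1}\min\{R,\sigma^{-1}\},\qquad\text{and in particular }\sigma J\to\infty .
\end{equation}

\paragraph{Blocks.} Fix $\Theta\ge1$ and an integer $b\ge2$. Put
\begin{gather*}
a_*=\min\{R-1,\Theta/\sigma\}\to\infty,\qquad D_k=[kb\sigma,(k+1)b\sigma),\qquad\theta_k=kb\sigma^2,\\
\cK=\{k\ge1:(k+1)b\sigma\le a_*\}.
\end{gather*}
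Then $\theta_k\le\Theta$ for $k\in\cK$, and
\begin{equation}\label{eq:count}
b|\cK|\le a_*/\sigma\le C\Theta J,\qquad \frac1\sigma\int_{a_*-1}^Re^{-\sigma^2x^2/8}dx\le(\eps_\Theta+o(1))J,
\end{equation}
where $\eps_\Theta\to0$ as $\Theta\to\infty$. To see the second bound, note that the range of integration has length $2$ if $a_*=R-1$. Otherwise $J\asymp\sigma^{-2}$, and the left side is at most $\sigma^{-1}+\sigma^{-2}\int_\Theta^\infty e^{-\theta^2/8}d\theta$.

The blocks are densely populated. For bounded $x$ and $0\le a\le a_*$,
\begin{equation}\label{eq:dense}
n\sigma\varphi(a+\sigma x)\ge n\sigma\varphi(R-\tfrac12)\to\infty .
\end{equation}
By \eqref{eq:mehler}, the kernel $\sm_r(u,v)=\ell_r(u,v)\sqrt{\varphi(u)\varphi(v)}$ equals
\[
\frac1{\sqrt{2\pi(1-r^2)}}\exp\Big(-\frac{r(u-v)^2}{2(1-r^2)}-\frac{(1-r)(u^2+v^2)}{4(1+r)}\Big).
\]
Suppose $r=(1+\sigma'^2)^{-1/2}$ with $\sigma'\sim\sigma$. Then, for large $n$,
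\begin{equation}\label{eq:local}
\sigma\sm_r(u,v)\le e^{-2(u-v)^2/(5\sigma^2)},\qquad
\sigma\sm_r(a+\sigma x,a+\sigma y)\to e^{-\theta^2/8}\varphi(x-y)\quad\text{if }\sigma a\to\theta .
\end{equation}

We use the following Poisson central limit theorem. A vector of centered sums over a Poisson process is asymptotically Gaussian if its covariance converges and its summands tend uniformly to $0$. Indeed, all its cumulants of order at least three then tend to $0$.

\begin{proposition}\label{prop:test}
For each $\eps\in(0,1)$ there are symmetric events $\mathcal A\subset\R^n\times\R^n$ such that $Q_\perp(\mathcal A)\le e^{-(1-\eps)J}$ for large $n$, and $Q_{\sigma'}(\mathcal A)\to1$ for every sequence $\sigma'\sim\sigma$.
\end{proposition}
\begin{proof}
Choose $\Theta$ large, and then $\eta>0$ small, so that $\eps_\Theta$ and $\Theta\eta$ are small compared with $\eps$.

\emph{The limiting block.} Let $\mathsf K$ be the operator on $L^2[0,b]$ with kernel $\varphi(x-y)$. It has eigenvalues $\kappa_i\in[0,1)$ and bounded orthonormal eigenfunctions $e_i$. The trace of $\mathsf K^{2k}$ is the integral over $[0,b]^{2k}$ of a cyclic product of $2k$ Gaussian densities. So $b^{-1}\tr\mathsf K^{2k}\le(4\pi k)^{-1/2}$, with equality in the limit $b\to\infty$. Since
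\[
-\frac12\sum_i\log(1-e^{-\theta^2/4}\kappa_i^2)=\frac12\sum_{k\ge1}\frac{e^{-k\theta^2/4}}k\tr\mathsf K^{2k},
\]
we can fix $b$ and then $m$ so that the terms $i\le m$ on the left sum to at least $b(j(\theta)-\eta)$, for all $\theta$.

Let $\mathcal N_\theta$ be the law of $m$ independent standard normal pairs with correlations $e^{-\theta^2/8}\kappa_i$. Let $\mathcal N$ be the standard normal law on $\R^{2m}$. Let $F_\theta(z)$ be $\log(d\mathcal N_\theta/d\mathcal N)(z)$ clipped to $[-T,T]$. Before clipping, it is bounded by $C_{b,m}(1+|z|^2)$ uniformly in $\theta$. So for a large fixed $T$ and all $\theta$,
\begin{equation}\label{eq:F}
\E_{\mathcal N_\theta}F_\theta\ge b(j(\theta)-2\eta),\qquad \E_{\mathcal N}e^{F_\theta}\le1+e^{-T}\le e^{\eta b}.
\end{equation}
The function $F_\theta(z)$ is bounded and jointly continuous in $(\theta,z)$.

\emph{The statistic.} Let $\cK'=\{k\in\cK:kb\sigma\ge\sqrt{a_*}\}$. For $k\in\cK'$ and $i\le m$ put
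\[
f_{k,i}(u)=\frac{e_i(u/\sigma-kb)\one_{D_k}(u)}{\sqrt{n\sigma\varphi(u)}},\qquad \xi_{k,i}=\sum_lf_{k,i}(U_l)-n\int f_{k,i}\varphi .
\]
Define $\xi'_{k,i}$ from $V$ in the same way. Let $\mathsf T$ be $\sum_{k\in\cK'}F_{\theta_k}(\xi_k,\xi_k')$ plus the same sum computed from $(-U,-V)$. Set $\mathcal A=\{\mathsf T\ge(1-\eps/2)J\}$.

\emph{Poisson samples.} First replace $Q_\perp$ by two independent Poisson processes of intensity $n\varphi$. Replace $Q_{\sigma'}$ by a $\Poi(n)$ number of independent correlated pairs. The $f_{k,i}$ are orthonormal in $L^2(n\varphi)$, and they tend uniformly to $0$ by \eqref{eq:dense}. Take any sequence $k\in\cK'$ with $\theta_k\to\theta$. By \eqref{eq:local}, the vector $(\xi_k,\xi'_k)$ converges in law to $\mathcal N$ under the null and to $\mathcal N_\theta$ under the alternative. By compactness of $[0,\Theta]$, the bounds \eqref{eq:F} hold for the actual blocks up to $o(1)$, uniformly in $k$.

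Under the null the blocks are independent. So $\E e^{\mathsf T}\le e^{4\eta b|\cK|}\le e^{\eps J/4}$ by \eqref{eq:count}, and $\PP(\mathcal A)\le e^{-(1-3\eps/4)J}$.

Now consider the alternative. The blocks $D_k$, $k\in\cK'$, cover $[\sqrt{a_*}+1,a_*-1]$, and $\sqrt{a_*}/\sigma=o(J)$. Since $j$ decreases, \eqref{eq:J} and \eqref{eq:count} give
\[
\E\mathsf T\ge2b\sum_{k\in\cK'}(j(\theta_k)-3\eta)\ge(1-\eps/4)J .
\]
Take two blocks at distance at least $\sigma\sqrt J$. By \eqref{eq:local}, all covariances between their linear statistics tend to $0$. Every joint subsequential limit therefore consists of two independent Gaussian vectors. So the covariance of the two bounded summands of $\mathsf T$ tends to $0$, uniformly over such pairs. There are $O(J^2)$ such pairs and $O(J^{3/2})$ other pairs. Hence $\operatorname{Var}\mathsf T=o(J^2)$ and $\PP(\mathcal A)\to1$.

\emph{Fixed sample size.} The statistic depends only on the points in $\Omega=\{|x|\ge\sqrt{a_*}\}$, a set of Gaussian measure $p\to0$. By Stirling's formula,
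\[
\frac{\PP(\operatorname{Bin}(n,p)=i)}{\PP(\Poi(np)=i)}=\frac{\PP(\Poi(n-np)=n-i)}{\PP(\Poi(n)=n)}\le C.
\]
So $Q_\perp(\mathcal A)\le C^2e^{-(1-3\eps/4)J}$. Under the alternative, a pair has a coordinate in $\Omega$ with some probability $p'\le2p$. We have $\TV(\operatorname{Bin}(n,p'),\Poi(np'))\le p'$ by \cite{BaH}. So $Q_{\sigma'}(\mathcal A)\to1$.
\end{proof}

\section{The upper bound on the information}\label{sec:upper}

We show that $I_n(\sigma)\le(1+o(1))J$, and then deduce Theorem~\ref{thm:info}.

\subsection{Poissonization and a chain rule}

Let $\sL^{(m)}$ be $\sL_\rho$ computed from the first $m$ pairs. The ratio $\sL^{(m)}/\sL^{(m-1)}$ is symmetric in $U_1,\dots,U_{m-1}$. Change measure to $Q_\perp$ and average over permutations of these variables. This gives
\begin{equation}\label{eq:add}
\E_{Q_\sigma}\frac{\sL^{(m)}}{\sL^{(m-1)}}=\E_{Q_\perp}[\ell_\rho(U_m,V_m)\sL^{(m)}]=\frac1{m(1-\rho^2)}+\frac{m-1}m=1+\frac1{m\sigma^2}.
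\end{equation}
By Jensen's inequality and $\log(1+x^2)\le x$, we get $I_m-I_{m-1}\le1/(\sigma\sqrt m)$. Thus $I_n\le I_m+2(\sqrt n-\sqrt m)/\sigma$ for $m\le n$.

Fix $K\ge2$ and let $N\sim\Poi(\nu)$ with $\nu=n-K\sqrt n$. By Chebyshev's inequality, $n-2K\sqrt n\le N\le n$ with probability at least $1-K^{-2}$. Therefore
\begin{equation}\label{eq:depois}
\E I_N\ge(1-K^{-2})(I_n-4K/\sigma).
\end{equation}
Since $1/\sigma=o(J)$ and $K$ is arbitrary, it suffices to prove $\E I_N\le(1+o(1))J$.

Take $N$ independent pairs with correlation $\rho$. They form a Poisson process of intensity $\nu\varphi(u)p(v|u)$, where $p(\cdot|u)$ is the $N(\rho u,s^2)$ density. For $S\subset\R$, consider the pairs whose \emph{first} coordinate lies in $S$. Let $A_S$ be the set of their first coordinates and $B_S$ the set of their second coordinates. With $H$ denoting entropy,
\begin{equation}\label{eq:HN}
I(A_\R;B_\R)=H(N)+\E I_N .
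\end{equation}
If $S_1,\dots,S_m$ are disjoint and $S_i\subset T_i\subset T\setminus(S_1\cup\dots\cup S_{i-1})$, then
\begin{equation}\label{eq:chain}
I(A_{S_1\cup\dots\cup S_m};B_T)\le\sum_iI(A_{S_i};B_{T_i}).
\end{equation}
Indeed, by independence the $i$th term of the chain rule is $I(A_{S_i};B_T,A_{S_1},\dots,A_{S_{i-1}})$. Its second argument is a function of $B_{T_i}$ and of the pairs with first coordinate outside $T_i$. Those pairs are independent of $(A_{S_i},B_{T_i})$.

\subsection{The centre and the tails}

\begin{lemma}\label{lem:centre}
For $S=(-b\sigma,b\sigma)$ we have $I(A_S;B_S)\le H(N)+C_b$.
\end{lemma}
\begin{proof}
Let $N_0=|A_S|$. Then $H(N_0)\le H(N)$, because $N$ is $N_0$ plus an independent variable. It remains to bound the information given $N_0=m$. By Jensen's inequality it is at most the logarithm of the second moment of the likelihood ratio under the product law. That moment is the left side of \eqref{eq:cycle}, where $G$ is the kernel of the Markov chain $U\to V\to U'$ for one pair conditioned on $U\in S$.

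We have $\tr G\le\int\sup_{u\in S}p(v|u)\,dv\le C_b$. Also $\int\inf_{u\in S}p(v|u)\,dv\ge c_b$, so Doeblin's condition gives $\lambda_1\le1-c_b$. The conditional information is therefore at most $\sum_{k\ge1}\lambda_k/(1-\lambda_1)\le C_b/c_b$.
\end{proof}

\begin{lemma}\label{lem:tail}
For $a\ge2s$,
\[
I(A_{[a,\infty)};B_{[0,\infty)})\le\int_a^\infty\nu\varphi(x)\log\Big(1+\frac{2e^{-s^2x^2/4}}{s\nu\varphi(x)}\Big)dx .
\]
If $a\ge a_*-1$, the right side is at most $(C\eps_\Theta+o(1))J$.
\end{lemma}
\begin{proof}
Let $\mu_x(v)=\int_0^x\nu\varphi(u)p(v|u)\,du$ be the intensity of $B_{[0,x)}$, and put
\[
\chi_x(u,u')=\int\frac{p(v|u)p(v|u')}{\mu_x(v)}\,dv .
\]
For fixed $n$ we have $\mu_x(v)\ge c\exp(-v^2/(2s^2)-C|v|)$, locally uniformly in $x>0$. So $\chi$ is finite and jointly continuous.

Let $D=[x,x+\delta)$ and $B=B_{[0,x+\delta)}$, and condition on $A_D=\{u_1,\dots,u_m\}$. By the multivariate Mecke formula \cite[Chapter 4]{LP}, the density of $B$ with respect to the law of $B_{[0,x)}$ is
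\[
\sum_{v_1,\dots,v_m\in B\text{ distinct}}\ \prod_i\frac{p(v_i|u_i)}{\mu_x(v_i)}\ \le\ \prod_i\sum_{v\in B}\frac{p(v|u_i)}{\mu_x(v)} .
\]
Mutual information is at most the mean relative entropy of the conditional law with respect to any fixed law. Applying the Mecke formula again, and then Jensen's inequality, we get
\begin{align*}
I(A_D;B)&\le\E\sum_{u\in A_D}\log\sum_{v\in B}\frac{p(v|u)}{\mu_x(v)}\\
&\le\int_D\nu\varphi(u)\log\Big(\chi_x(u,u)+1+\int_D\nu\varphi(u')\chi_x(u,u')\,du'\Big)du .
\end{align*}
Partition $[a,a')$ into such intervals, apply \eqref{eq:chain} from right to left, and let $\delta\to0$. Then let $a'\to\infty$, using continuity of information along increasing $\sigma$-fields. This yields
\[
I(A_{[a,\infty)};B_{[0,\infty)})\le\int_a^\infty\nu\varphi(x)\log(1+\chi_x(x,x))\,dx .
\]

Next we bound $\chi_x(x,x)$. Given $V=v$, the variable $U$ is $N(\rho v,s^2)$. So, with $z=(x-\rho v)/s$,
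\[
\frac{\mu_x(v)}{\nu\varphi(x)p(v|x)}=s\int_0^{x/s}e^{zy-y^2/2}dy .
\]
If $v$ has density $p(\cdot|x)$, then $z\sim N(sx,\rho^2)$. Since $x\ge2s$, the unit interval $E=[sx/2,sx/2+1]$ lies in $[0,x/s]$. Jensen's inequality on $E$ gives
\[
s\nu\varphi(x)\chi_x(x,x)\le\E\int_Ee^{-zy+y^2/2}dy\le\int_Ee^{-sxy+y^2}dy\le2e^{-s^2x^2/4}.
\]
This proves the first claim.

For the second claim, use $\log(1+z)\le z$ and \eqref{eq:count} on $x\le R$. On $x>R$, use $\log(1+z)\le\sqrt z$ and $\nu\varphi(x)\le\sigma^{-1}e^{-(x-R)^2/2}$. That range contributes $O(1/\sigma)=o(J)$.
\end{proof}

\subsection{One block}

Weak convergence alone gives only a lower bound on the limiting information. The next lemma obtains the limit from an exact second moment.

\begin{lemma}\label{lem:gauss}
For each $n$, take a Poisson process on $[0,b]\times\R$ with integrable intensity $\gamma$. Let $A$ be the set of its first coordinates. Let $B$ be the union of the set of its second coordinates with an independent finite Poisson process. Suppose the intensities $\mu_A,\mu_B$ of $A,B$ are positive and tend to infinity uniformly on compact sets. Suppose also that
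\[
M_n(x,y)=\frac{\gamma(x,y)}{\sqrt{\mu_A(x)\mu_B(y)}}
\]
converges in $L^2([0,b]\times\R)$ to a kernel $M$ of operator norm less than $1$. Then
\[
I(A;B)\to-\tfrac12\log\det(1-MM^*).
\]
\end{lemma}
\begin{proof}
For bounded $f$ let $\mathsf e_A(f)=e^{-\int f\mu_A}\prod_{x\in A}(1+f(x))$, and define $\mathsf e_B$ likewise. The Fock space isomorphism \cite[Chapter 18]{LP} says that
\[
\mathsf e_A(f)\mapsto\bigoplus_{k\ge0}(f\sqrt{\mu_A})^{\otimes k}/\sqrt{k!}
\]
extends to a unitary map from the square-integrable functions of $A$ onto the symmetric Fock space over $L^2[0,b]$. The same holds for $B$. The Poisson generating functional gives
\[
\E[\mathsf e_A(f)\mathsf e_B(f')]=\exp\iint f(x)f'(y)\gamma(x,y)\,dx\,dy=\exp\langle f\sqrt{\mu_A},M_n(f'\sqrt{\mu_B})\rangle .
\]
So conditional expectation, from functions of $B$ to functions of $A$, is unitarily equivalent to $\bigoplus_kM_n^{\otimes k}$ on symmetric tensors. Its singular values are the monomials in the singular values of $M_n$. For large $n$ its squared Hilbert--Schmidt norm is therefore $\det(1-M_nM_n^*)^{-1}<\infty$.

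The kernel of this operator is the density $\mathcal L_n$ of the joint law of $(A,B)$ with respect to the product law. Let $\varrho_i$ be the singular values of $M$. Since $M_nM_n^*\to MM^*$ in trace norm,
\[
\|\mathcal L_n\|_2^2\to\prod_i(1-\varrho_i^2)^{-1},
\]
where the norm is taken under the product law.

Let $f_i,f_i'$, $i\le m$, be the first $m$ pairs of singular vectors of $M$. Let $\xi_i$ be the centered sum of $f_i/\sqrt{\mu_A}$ over $A$, and $\xi'_i$ the centered sum of $f_i'/\sqrt{\mu_B}$ over $B$. These sums are $L^2$-isometric in $f_i$ and $f_i'$. So we may approximate by bounded functions of compact support and apply the Poisson central limit theorem. Under the product law, $(\xi,\xi')$ converges to a standard normal vector. Under the joint law, it converges to the law with relative density $\Gamma(z,z')=\prod_{i\le m}\ell_{\varrho_i}(z_i,z_i')$.

The function $\Gamma_T=\min(\Gamma,T)$ is bounded and continuous. Hence
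\[
\lim_n\|\mathcal L_n-\Gamma_T(\xi,\xi')\|_2^2=\prod_i(1-\varrho_i^2)^{-1}-2\E[\Gamma\Gamma_T]+\E\Gamma_T^2,
\]
where the expectations are standard normal. Since $\E\Gamma^2=\prod_{i\le m}(1-\varrho_i^2)^{-1}$, this limit tends to $0$ as $T\to\infty$ and then $m\to\infty$.

The functional $Z\mapsto\E[Z\log Z]$ is uniformly continuous on $L^2$-bounded sets of nonnegative variables, because
\[
|x\log x-y\log y|\le2|\sqrt x-\sqrt y|+\tfrac12|x^2-y^2|.
\]
Therefore $I(A;B)=\E[\mathcal L_n\log\mathcal L_n]$ converges to $\lim_m\lim_T\E[\Gamma_T\log\Gamma_T]=-\frac12\sum_i\log(1-\varrho_i^2)$.
\end{proof}

For $0\le\theta\le\Theta$ and a standard normal $Z$, define
\[
w(y)=\PP(|y-\theta/2+Z|\le b),\qquad M_\theta(x,y)=\frac{e^{-\theta^2/8}\varphi(x-y)}{\sqrt{w(y)}}\quad(x\in[0,b],\ y\in\R).
\]

\begin{lemma}\label{lem:det}
We have $\|M_\theta\|<1$ and $-\frac12\log\det(1-M_\theta M_\theta^*)\le bj(\theta)+C_\Theta b^{2/3}\log b$.
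\end{lemma}
\begin{proof}
Constants in this proof depend only on $\Theta$. The operator $G=M_\theta M_\theta^*$ on $L^2[0,b]$ has kernel
\begin{equation}\label{eq:G}
G(x,x')=e^{-\theta^2/4}\int\frac{\varphi(x-y)\varphi(x'-y)}{w(y)}\,dy .
\end{equation}
Let $G_0$ be the same operator with $w$ replaced by $1$. Then $G\ge G_0$, both as operators and pointwise. Extending all but one of the integrations in the trace to $\R$ gives
\[
\tr G_0^k\le b\,e^{-k\theta^2/4}(4\pi k)^{-1/2}.
\]

\emph{The boundary effect is bounded.} We claim that
\[
\tr(G-G_0)\le\int\Big(\frac1{w(y)}-1\Big)\int_0^b\varphi(x-y)^2dx\,dy\le C.
\]
Put $z=|y-\theta/2|-b$. Where $z\le0$, we have $w\ge1/3$ and $1-w\le2\PP(Z>|z|)$, and the inner integral is at most $1$. Where $z>0$, we have $w\ge\varphi(z+1)$, and the inner integral is at most $\exp(-(z-\Theta/2)_+^2)$. In both cases the integrand has an integrable bound in $z$ that does not depend on $b$. This proves the claim.

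\emph{A spectral gap.} Extend the kernel \eqref{eq:G} to $[-b,b]^2$, and let $\phi(x)=e^{-\theta x/2}$. Completing the square gives
\[
\int_{-b}^b\varphi(x'-y)\phi(x')\,dx'=e^{\theta^2/8}\phi(y)w(y),\qquad\text{and hence}\qquad\int_{-b}^bG(x,x')\phi(x')\,dx'=\phi(x).
\]
So for $F=f\phi$ supported in $[0,b]$,
\[
\mathcal D:=\|F\|^2-\langle F,GF\rangle=\frac12\iint_{[-b,b]^2}G(x,x')\phi(x)\phi(x')(f(x)-f(x'))^2\,dx\,dx' .
\]
Let $n_i$ be the norm of $f$ in $L^2[i,i+1]$, so that $n_{-1}=0$. We have $G(x,x')\ge G_0(x,x')\ge c$ for $|x-x'|\le2$. Keeping only pairs of adjacent unit intervals gives
\[
\mathcal D\ge c\sum_{i=0}^{b-1}e^{-\theta i}(n_i-n_{i-1})^2.
\]
By Cauchy--Schwarz, $e^{-\theta k}n_k^2\le b\sum_{i=0}^ke^{-\theta i}(n_i-n_{i-1})^2$ for $0\le k<b$. Summing over $k$ gives $\|F\|^2\le Cb^2\mathcal D$. Thus $\|G\|\le1-c/b^2$.

\emph{The determinant.} The ordered eigenvalues of $G$ lie in $[0,1]$ and dominate those of $G_0$. So $\tr G^k\le\tr G_0^k+k\tr(G-G_0)\le\tr G_0^k+Ck$. For $k>m$ we also have $\tr G^k\le\|G\|^{k-m}\tr G^m$. Hence
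\[
-\log\det(1-G)=\sum_{k\ge1}\frac{\tr G^k}k\le2bj(\theta)+Cm+\Big(\frac b{\sqrt m}+Cm\Big)\log\frac1{1-\|G\|}.
\]
Take $m=\lceil b^{2/3}\rceil$.
\end{proof}

\begin{lemma}\label{lem:block}
For fixed $b$ and $\Theta$, uniformly in $k\in\cK$,
\[
I(A_{D_k};B_{D_{k-1}\cup D_k})\le bj(\theta_k)+C_\Theta b^{2/3}\log b+o(1).
\]
\end{lemma}
\begin{proof}
By compactness it suffices to treat sequences with $\theta_k\to\theta$. Put $a=kb\sigma$ and rescale by $u=a+\sigma x$, $v=a+\sigma y$. In the notation of Lemma~\ref{lem:gauss},
\[
\mu_A(x)=\nu\sigma\varphi(u),\qquad\mu_B(y)=\nu\sigma\varphi(v)w_n(y),\qquad M_n(x,y)=\frac{\sigma\sm_\rho(u,v)}{\sqrt{w_n(y)}} .
\]
Here
\[
w_n(y)=\PP(|U-a|\le b\sigma\mid V=v)=\PP(|y-c_n+Z|\le b/\rho),\qquad c_n=(\rho^{-1}-1)a/\sigma\to\theta/2 .
\]
Thus $w_n\to w$ pointwise, and $w_n(y)\ge c_\Theta e^{-2y^2/3}$. By \eqref{eq:dense}, both intensities diverge uniformly on compact sets. By \eqref{eq:local}, $M_n\to M_\theta$ pointwise, and $M_n^2\le C_\Theta\exp(-\frac45(x-y)^2+\frac23y^2)$. This bound is integrable on $[0,b]\times\R$, so $M_n\to M_\theta$ in $L^2$. Now apply Lemmas~\ref{lem:gauss} and~\ref{lem:det}.
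\end{proof}

\subsection{Proof of Theorem~\ref{thm:info}}

Let $a\ge a_*-1$ be the right endpoint of the last block. Apply \eqref{eq:chain} with $T=\R$ to the following sets, in this order:
\begin{itemize}
\item the tail $[a,\infty)$ with $T_i=[0,\infty)$, and then its mirror image;
\item the blocks $D_k$, $k\in\cK$, in decreasing order with $T_i=D_{k-1}\cup D_k$, and then their mirror images;
\item the centre $(-b\sigma,b\sigma)$, with $T_i$ equal to the centre.
\end{itemize}
The term $H(N)$ in \eqref{eq:HN} cancels the one in Lemma~\ref{lem:centre}. Since $j$ decreases, $2b\sum_{k\in\cK}j(\theta_k)\le J$. Lemmas~\ref{lem:tail} and~\ref{lem:block}, together with \eqref{eq:count}, give
\[
\E I_N\le\big(1+C\eps_\Theta+C_\Theta b^{-1/3}\log b+o(1)\big)J .
\]
Let $n\to\infty$, then $b\to\infty$, then $\Theta\to\infty$. By \eqref{eq:depois}, $I_n(\sigma)\le(1+o(1))J$.

In the other direction, Proposition~\ref{prop:test} gives, for every fixed $\eps\in(0,1)$,
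\[
Q_\sigma\big(\log\sL\le(1-2\eps)J\big)\le Q_\sigma(\mathcal A^c)+e^{(1-2\eps)J}Q_\perp(\mathcal A)\to0 .
\]
Also $\E_{Q_\sigma}(\log\sL)_-=\E_{Q_\perp}(\sL\log\sL)_-\le1$. Hence $\E(1-J^{-1}\log\sL)_+\to0$. Together with $\E\log\sL\le(1+o(1))J$, this proves convergence in $L^1$.\qed

\section{Proofs of Theorem~\ref{thm:main}(i) and Corollary~\ref{cor:sparse}}

\paragraph{The equation for $\sigma_*$.}
By \eqref{eq:J}, $\sqrt\sigma J_n(\sigma)=2R\sigma^{-1/2}\int_0^1j(\sigma Rx)\,dx$. On $[e/n,\infty)$, the factor $R\sigma^{-1/2}$ decreases and $\sigma R$ increases. Hence
\begin{equation}\label{eq:mono}
\sqrt\sigma\,J_n(\sigma)\text{ is decreasing on }[e/n,\infty).
\end{equation}
Also $J_n(K/n)\asymp n$ for each fixed $K\ge e$, and $J_n(\sigma)\le\pi^2/(12\sigma^2)$. Since $1\ll d\Lambda\ll n$, there is a unique solution $\sigma_*$, and it satisfies $\sigma_*\to0$ and $n\sigma_*\to\infty$. By \eqref{eq:order}, with $R$ evaluated at $\sigma_*$,
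\[
1/\sigma_*\asymp\max\{\sqrt{d\Lambda},\ d\Lambda/R\}.
\]
If $d\le\sqrt n$, this implies $R\asymp\sqrt{\log n}$. If $d>\sqrt n$, both $\log R$ and $\log\log n$ are $o(\log d)$. In either case
\begin{equation}\label{eq:logsigma}
\log(1/\sigma_*)\sim\Lambda .
\end{equation}

If $d\log d\ll\log n$, then $\Lambda=\frac12\log d$ and $\sigma_*R\to\infty$. So $J_n(\sigma_*)\sim\pi^2/(12\sigma_*^2)$, which gives the first case of \eqref{eq:explicit}. If $d\log d\gg\log n$, then $\sigma_*R\to0$, so
\[
d\Lambda\sim\frac{2j(0)R}{\sigma_*}=\frac{\zeta(3/2)}{\sqrt{2\pi}}\cdot\frac{\sqrt{\log(n\sigma_*)}}{\sigma_*}.
\]
This forces $\log(n\sigma_*)\sim\log(n/(d\log d))$, and the second case follows.

\paragraph{Above the threshold.}
Let $\sigma=(1+\eps)\sigma_*$. By \eqref{eq:mono}, $J_n(\sigma)\le(1+\eps)^{-1/2}d\Lambda$. Theorem~\ref{thm:info} and Proposition~\ref{prop:reduce}(b) give $\TV\to0$ and $\MMSE\to1$.

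\paragraph{Below the threshold.}
Let $\sigma=(1-\eps)\sigma_*$, so that $J_n(\sigma)\ge(1-\eps)^{-1/2}d\Lambda$. Apply Proposition~\ref{prop:test} with a small enough parameter that $Q_\perp(\mathcal A)\le e^{-(1+\eta)d\Lambda}$ for some fixed $\eta>0$. Take a $\delta$-net of the sphere with $\delta=\sigma/\log(1/\sigma)$ and at most $(3/\delta)^d$ points. By \eqref{eq:logsigma}, $(3/\delta)^d=e^{(1+o(1))d\Lambda}$.

Reject $P_0$ if $(X\beta,V)\in\mathcal A$ for some $\beta$ in the net. Under $P_0$ this has vanishing probability, by the union bound. Under $P_1$, condition on $\beta_*$ and let $\beta$ be the nearest net point. Up to ordering, $(X\beta,V)$ consists of independent pairs with correlation $\rho\langle\beta,\beta_*\rangle\in[\rho(1-\delta^2/2),\rho]$. This is the law $Q_{\sigma'}$ with $\sigma'\sim\sigma$, uniformly in $\beta_*$. So the test rejects whp, and $\TV\to1$. Proposition~\ref{prop:reduce}(c) gives $\MMSE\to0$.\qed

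\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Let $m=\binom dk\to\infty$. As above, $\sigma_*\to0$ and $n\sigma_*\to\infty$. At $\sigma=(1-\eps)\sigma_*$, use the same test with the $m$ candidate vectors in place of the net.

At $\sigma=(1+\eps)\sigma_*$, let $\tilde L=m^{-1}\sum_\beta L_\beta\one\{L_\beta\le m^{1-\eta}\}$. For a small fixed $\eta>0$, Theorem~\ref{thm:info} and \eqref{eq:mono} give $\E_0\tilde L\to1$. Let $q$ be the inner product of two independent draws from the prior. By \eqref{eq:replica2} and \eqref{eq:euler},
\[
\E_0\tilde L^2\le m^{-\eta}+\E\Big[\prod_{i\ge1}(1-q^i)^{-1};\,q<1\Big].
\]
The range $q\le1/2$ contributes at most $1+C\E q=1+Ck/d$. If $q<1$, then $1-q\ge1/k$, so the product is at most $e^{2k}$. Also $\PP(q>1/2)\le2^k(k/d)^{k/2}$. Hence the remaining range contributes $o(1)$. So $\tilde L\to1$ in $L^2(P_0)$, and $\TV\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii)}

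Here $\Lambda\sim\log n$ and $d\Lambda\asymp n$.

\paragraph{The equation for $\sigma_*$.}
Put $z=\log(1/\rho)$, so that $z\sim\sigma^2/2$ as $\sigma\to0$. Start the Ornstein--Uhlenbeck process from a uniform permutation of $u$. Its density at time $z$, relative to Gaussian measure, is $\sL_\rho(u,\cdot)$. Along this flow the derivative of relative entropy is minus the Fisher information, and the Fisher information decreases \cite[Chapter 5]{BGL}. Averaging over $u$ shows that $I_n$ is convex and nonincreasing in $z$.

We also have
\[
n\log(1/s)-\log n!\le I_n(\sigma)\le n\log(1/s).
\]
The lower bound keeps one term of $\sL$, and the upper bound is data processing. So $\sigma_*$ exists and is unique. The lower bound is at least $n\log(1/(n\sigma))$, so $\sigma_*\ge c/n$.

By Theorem~\ref{thm:info} and \eqref{eq:order}, $I_n(\sigma)=o(n)$ along every sequence with $\sigma\to0$ and $n\sigma\to\infty$. By a diagonal argument, there is a constant $K$ with $I_n(K/n)\le d\Lambda/2$ for all large $n$. Hence $\sigma_*\asymp1/n$, and $I_n$ falls from $d\Lambda$ to at most $d\Lambda/2$ when $z$ is multiplied by a bounded factor. By convexity there is a fixed $\eta>0$, depending on $\eps$, such that
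\begin{equation}\label{eq:steep}
I_n((1+\eps)\sigma_*)\le(1-\eta)d\Lambda,\qquad I_n((1-\eps)\sigma_*)\ge(1+\eta)d\Lambda .
\end{equation}

\paragraph{Concentration and the converse.}
Let $\sigma\asymp1/n$ and $\Delta=\log(\sL^{(n)}/\sL^{(n-1)})$. By \eqref{eq:add}, $\E e^\Delta\le Cn$. Since $\sL^{(n)}\ge n^{-1}\ell_\rho(U_n,V_n)\sL^{(n-1)}$, we also have $\E e^{-\Delta}\le n$. So $\E\Delta^2\le C\log^2n$. The Efron--Stein inequality gives $\operatorname{Var}(\log\sL)\le n\E\Delta^2=o(n^2)$. Therefore
\begin{equation}\label{eq:conc}
\log\sL=I_n(\sigma)+o_P(n).
\end{equation}
The case $\sigma=(1+\eps)\sigma_*$ now follows from \eqref{eq:steep} and Proposition~\ref{prop:reduce}(b).

\paragraph{Below the threshold.}
Let $\sigma=(1-\eps)\sigma_*$ and $\delta=\sigma/\log n$. The cap $\{|\beta-\beta_*|\le\delta\}$ has measure at least $(\delta/3)^d$. It is invariant under the reflection $\beta=r\beta_*+v\mapsto\bar\beta=r\beta_*-v$, where $v\perp\beta_*$. On the cap, $|v|\le\delta$ and $1-r\le\delta^2$.

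Whp $\|X\|_{\rm op}\le3\sqrt n$ and $|Y|\le3\sqrt n$. In that case every rearrangement $y$ of $Y$ satisfies
\[
\tfrac12\big(|y-X\beta|^2+|y-X\bar\beta|^2\big)=|y-rX\beta_*|^2+|Xv|^2\le|y-X\beta_*|^2+Cn\delta^2 .
\]
As a function of $\beta$, $L_\beta$ is proportional to $\sum_y\exp(-|y-X\beta|^2/(2\sigma^2))$. The arithmetic--geometric mean inequality therefore gives
\[
L\ge(\delta/3)^de^{-Cn\delta^2/\sigma^2}L_{\beta_*}=e^{-(1+o(1))d\Lambda}L_{\beta_*}.
\]
By \eqref{eq:steep} and \eqref{eq:conc}, $L\to\infty$ in $P_1$-probability. So $\TV\to1$, and $\MMSE\to0$ by Proposition~\ref{prop:reduce}(c).\qed

\section{Proof of Theorem~\ref{thm:main}(iii)}

Let $\sigma=(1\pm\eps)\sigma_*$. We have $n-d\ge c_0n$ for a constant $c_0>0$. Since $\alpha\log n\to\infty$, we also have $n^{-C}\le\sigma=o(1/n)$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
(n-d)\log(1/\sigma_*)=\log n!+\tfrac12(nh(\alpha)-d)+o(n).
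\end{equation}
Put $W_\pi=\int W_{\beta,\pi}\,d\beta$.

\begin{lemma}\label{lem:W}
Under $P_1$, $\ \log W_{\pi_*}=\log n!+(n-d)\log(\sigma_*/\sigma)+o_P(n)$.
\end{lemma}
\begin{proof}
We may take $\pi_*$ to be the identity. Then $W_{\pi_*}=p_1(Y)/p_0(Y)$, where $p_1$ is the density of $X\beta_*+\sigma Z$ given $X$, and $p_0$ is the null density. Let $\bar p$ be the density obtained by replacing $\beta_*$ with a $N(0,I_d/d)$ vector. It is the $N(0,\Sigma)$ density, where $\Sigma=XX^\top/d+\sigma^2I$.

We first compare $p_1$ with $\bar p$. By Markov's inequality, $\bar p(Y)\le np_1(Y)$ whp. Conversely, whp the map $\beta\mapsto|Y-X\beta|^2/(2\sigma^2)$ is $n^{C_1}$-Lipschitz on the ball of radius $2$, for a constant $C_1\ge1$. A $N(0,I_d/d)$ vector has a uniform direction and an independent length. The length lies in $[1,1+n^{-C_1}]$ with probability at least $cn^{-C_1}$. So $\bar p(Y)\ge cn^{-C_1}p_1(Y)$ whp. Thus we may replace $p_1$ by $\bar p$.

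Write $Y=T\xi$, where $T=[X/\sqrt d,\ \sigma I]$ and $\xi=(\sqrt d\beta_*,Z)$. Then $Y^\top\Sigma^{-1}Y$ is the squared length of the projection of $\xi$ onto the row space of $T$, which has dimension $n$. The vector $\xi$ is within distance $O_P(1)$ of a standard Gaussian vector independent of $T$. So $Y^\top\Sigma^{-1}Y=n+o_P(n)$. Also $|V|^2=n+o_P(n)$. Hence
\[
\log W_{\pi_*}=-\tfrac12\log\det\Sigma+o_P(n)=(n-d)\log\frac1\sigma-\tfrac12\log\det(X^\top X/d+\sigma^2I_d)+o_P(n).
\]
The least eigenvalue of $X^\top X/d$ is bounded below whp, so the term $\sigma^2I_d$ may be dropped. Finally, $\det X^\top X$ is distributed as a product of independent $\chi^2$ variables with $n,n-1,\dots,n-d+1$ degrees of freedom. Therefore
\[
\log\det(X^\top X/d)=\log\frac{n!}{(n-d)!\,d^d}+o_P(n)=nh(\alpha)-d+o_P(n).
\]
Now use \eqref{eq:stirling}.
\end{proof}

If $\sigma=(1-\eps)\sigma_*$, then $L\ge W_{\pi_*}/n!\to\infty$ in $P_1$-probability. So $\TV\to1$, and $\MMSE\to0$ by Proposition~\ref{prop:reduce}(c).

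From now on let $\sigma=(1+\eps)\sigma_*$. By Lemma~\ref{lem:W}, $W_{\pi_*}\le n!e^{-\eta n}$ whp, for a fixed $\eta>0$. We verify the hypotheses of Proposition~\ref{prop:reduce}(a).

\paragraph{Counting near-symmetries of $V$.}
For a permutation $\tau$ let $V_\tau=(V_{\tau(i)})_i$ and $\Delta_\tau=\min_\pm|V\pm V_\tau|$. For $x>0$ let
\[
\Phi(x)=\frac1n\sum_{i,k}e^{-(V_i-V_k)^2/(2x^2)}=\frac x{n\sqrt{2\pi}}\int\Big|\sum_ke^{\mathrm iyV_k}\Big|^2e^{-x^2y^2/2}dy .
\]
Then $\Phi\ge1$, the function $\Phi$ is nondecreasing, $\Phi(x)/x$ is nonincreasing, and $\E\Phi(x)\le1+nx$.

A permanent of a nonnegative matrix is at most the product of its row sums. With the arithmetic--geometric mean inequality, this gives $\sum_\tau e^{-|V-V_\tau|^2/(2x^2)}\le\Phi(x)^n$. The kernel $(u,v)\mapsto\sum_\tau e^{-|u-v_\tau|^2/(2x^2)}$ is positive semidefinite. By Cauchy--Schwarz, the same bound holds with $V+V_\tau$ in place of $V-V_\tau$. Thus
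\begin{equation}\label{eq:perm}
\sum_\tau e^{-\Delta_\tau^2/(2x^2)}\le2\Phi(x)^n .
\end{equation}

Choose $\omega\to\infty$ so slowly that $\omega^3n\sigma\to0$ and $n\log\omega=o(d\Lambda)$. By Markov's inequality and the law of large numbers, the event
\[
\mathcal G=\{|V|^2\le2n,\quad\Phi(1/n)\le\log\omega,\quad\Phi(\omega^2\sigma)\le1+1/\omega\}
\]
holds whp. Let $\mathcal S=\{\tau:\Delta_\tau^2\le\omega^3\sigma^2n\}$. On $\mathcal G$, inequality \eqref{eq:perm} with $x=\omega^2\sigma$ gives $|\mathcal S|\le2e^{3n/(2\omega)}=e^{o(n)}$.

\paragraph{The truncated second moment.}
Put
\[
\tilde L_\beta=\frac{\one_{\mathcal G}}{n!}\sum_\pi W_{\beta,\pi}\one\{W_\pi\le n!e^{-\eta n}\}.
\]
Then $\E_0\int\tilde L_\beta\,d\beta=P_1(\mathcal G,\ W_{\pi_*}\le n!e^{-\eta n})\to1$. Condition on $V\in\mathcal G$, and expand $\tilde L_\beta\tilde L_{\beta'}$ over pairs $(\pi,\pi')$. Write $\tau=\pi'^{-1}\pi$.

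For the pairs with $\tau\in\mathcal S$, integrate over all $\beta,\beta'$. Use the truncation on $W_{\pi'}$ and the identity $\E_0[W_\pi\mid V]=1$. These pairs contribute at most $|\mathcal S|e^{-\eta n}\to0$.

For the other pairs, drop the truncation and use \eqref{eq:replica}. Let $t<t_0$, $r=\rho^2q$ and $x=\sqrt{1-r^2}$. Then $|r|\ge1/2$ and $\max(t,\sigma)\le x\le2t_0$. By \eqref{eq:mehler} and the identity $\ell_{-r}(u,v)=\ell_r(u,-v)$,
\[
\prod_i\ell_r(V_i,V_{\tau(i)})\le x^{-n}\exp\big(n-\Delta_\tau^2/(4x^2)\big).
\]
Split $\Delta_\tau^2/(4x^2)$ into two equal parts. Bound one using $\tau\notin\mathcal S$. Sum the other using \eqref{eq:perm} and $\Phi(2x)\le\max(1,2nx)\log\omega$. Since $n!\ge(n/e)^n$, we get
\[
\frac1{n!}\sum_{\tau\notin\mathcal S}\prod_i\ell_r(V_i,V_{\tau(i)})\le(C\log\omega)^n\max\{1,(nx)^{-n}\}\,e^{-\omega^3\sigma^2n/(8x^2)}=:\Psi(x).
\]
By \eqref{eq:dens}, the density of $t$ is at most $2d\sigma^{-2}x^d\le n^Cx^d$. It therefore suffices to show that $x^d\Psi(x)\le e^{-n}$ on $[\sigma,2t_0]$ for large $n$. By \eqref{eq:stirling}, $x^d(nx)^{-n}\le C^n(\sigma/x)^{n-d}$. There are three ranges.
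\begin{itemize}
\item If $\sigma\le x\le\omega\sigma$, then $x^d\Psi(x)\le(Ce^{-\omega/8}\log\omega)^n$.
\item If $\omega\sigma\le x\le1/n$, then $x^d\Psi(x)\le(C\omega^{-c_0}\log\omega)^n$.
\item If $1/n\le x\le2t_0$, then $x^d\Psi(x)\le(C\log\omega)^n(2t_0)^d=e^{-(1-o(1))d\Lambda}$.
\end{itemize}
Each bound is eventually below $e^{-n}$, because $\omega\to\infty$ and $d\Lambda\gg n$. Proposition~\ref{prop:reduce}(a) now gives $\TV\to0$ and $\MMSE\to1$.\qed

\begin{thebibliography}{99}
\bibitem{BH} Z. Bai and T. Hsing. The broken sample problem. \emph{Probab. Theory Related Fields} 131 (2005), 528--552.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BaH} A. D. Barbour and P. Hall. On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 473--480.
\bibitem{GWX} S. Gong, Y. Wu and J. Xu. The broken-sample problem revisited II: Detecting hidden linear dependencies. arXiv:2611.29186, 2026.
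\bibitem{HLP} Z. Harchaoui, L. Liu and S. Pal. Asymptotics of discrete Schr\"odinger bridges via chaos decomposition. arXiv:2011.08963, 2020.
\bibitem{HSS} D. Hsu, K. Shi and X. Sun. Linear regression without correspondence. \emph{Advances in Neural Information Processing Systems} 30, 2017.
\bibitem{Jan} S. Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4 (1995), 369--405.
\bibitem{JWX} S. Jiao, Y. Wu and J. Xu. The broken sample problem revisited: Proof of a conjecture by Bai--Hsing and high-dimensional extensions. arXiv:2503.14619, 2025.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Li} Z. Li. A computational transition for detecting multivariate shuffled linear regression by low-degree polynomials. \emph{IEEE Trans. Inform. Theory}, 2026.
\bibitem{LWX} L. Lufkin, Y. Wu and J. Xu. Sharp information-theoretic thresholds for shuffled linear regression. arXiv:2402.09693, 2024.
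\bibitem{McC} P. McCullagh. An asymptotic approximation for the permanent of a doubly stochastic matrix. arXiv:1205.5723, 2012.
\bibitem{PWC} A. Pananjady, M. J. Wainwright and T. A. Courtade. Linear regression with shuffled data: Statistical and computational limits of permutation recovery. \emph{IEEE Trans. Inform. Theory} 64 (2018), 3286--3300.
\bibitem{RXZ} G. Reeves, J. Xu and I. Zadik. The all-or-nothing phenomenon in sparse linear regression. \emph{Conference on Learning Theory} (2019), 2652--2663.
\bibitem{Woo} J. O. Woo. The geometry of correspondence entropy in Poisson displacement channels. arXiv:2612.16082, 2026.
\end{thebibliography}
\end{document}
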